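# Curvature and classification of smooth functorial field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every smooth functorial field theory of dimension $d\ge2$ on a manifold $M$ has a curvature: a closed $(d+1)$-form, valued in a flat bundle of local operators, that controls how all amplitudes depend on the map to $M$. We assume neither invertibility, semisimplicity, thin homotopy invariance nor an extension to higher codimension. As a consequence we classify all smooth theories by differential forms and homotopy field theories, and all invertible reflection-positive theories by differential bordism characters. In dimension two we classify all reflection-positive open-closed theories by finite coverings carrying a dilaton, a B-field and D-branes. The case of one-sheeted coverings settles a conjecture of Bunk and Waldorf.

## 1. Introduction

### Previous results

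A smooth field theory on $M$ assigns vector spaces to $(d-1)$-manifolds mapped to $M$ and linear maps to bordisms mapped to $M$, smoothly in families [ST]. For $d=1$ these theories are vector bundles with connection [BEP, LS]. Segal proposed a description of B-fields as theories with $d=2$ [Se]. The best results for $d\ge2$ are the following.

- Bunke, Turner and Willerton [BTW] classify two-dimensional theories of rank one by gerbes with connection. They *assume* thin homotopy invariance and the existence of a 3-form $H$ with $Z(\partial W)=\exp\int_WH$. Thin invariance is also assumed in the holonomy theorems of [Ga, MP]. In higher dimensions, the existence of such a form is the empirical hypothesis behind the description of invertible theories in [YY].
- Bunk and Waldorf [BW] construct a functor $(\mathcal G,\mathcal E)\mapsto\mathcal Z_{\mathcal G,\mathcal E}$ from their groupoid $\mathrm h_1\mathrm{TBG}(M,Q)$ of gerbes with D-branes to smooth open-closed theories. They conjecture that it is an equivalence onto the invertible, reflection-positive theories that are *superficial*, a strengthening of thin invariance. They treat the case where $M$ is a point.
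- Large classes of homotopy invariant two-dimensional theories are classified in [Tu, BT, MS].
- Grady and Pavlov [GP] express *fully extended* geometric theories as a mapping space. This does not apply to theories given only in codimension one.

### New results

Let $d\ge2$. For a theory $Z$, let $A_x=Z(S^{d-1},x)$ be the algebra of local operators at the constant map $x\in M$. We write $Z(\Sigma,\sigma;a)$ for the amplitude of $\sigma:\Sigma\to M$ with local operators $a$ inserted (§4). Homotopies are smooth and stationary near $\partial\Sigma$. A map is *thin* if its rank is everywhere at most $d$.

**Theorem A.** *For every smooth $d$-dimensional theory $Z$ on $M$, the $A_x$ form a flat bundle $A$ of commutative algebras. There is a unique $H\in\Omega^{d+1}(M;A)$ such that*
$$Z(\Sigma,\sigma_1;a)=Z\Big(\Sigma,\sigma_0;\ a\exp\int_{[0,1]\times\Sigma}h^*H\Big)\tag{1}$$
*for every homotopy $h$ from $\sigma_0$ to $\sigma_1$ and every $a$. The form $H$ is closed. In particular $Z$ is invariant under thin homotopies, and it is homotopy invariant exactly when $H=0$.*

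A *thin model* of $M$ is a thin, $d$-connected smooth map $\rho:N\to M$. One always exists, with $N$ homotopy equivalent to a $d$-skeleton of $M$ (§6). It identifies flat bundles on $M$ with flat bundles on $N$.

**Theorem B.** *The functor $Z\mapsto(\rho^*Z,H)$ is an equivalence from the groupoid of all smooth $d$-dimensional theories on $M$ to the groupoid of the following pairs $(T,H)$. Here $T$ is a homotopy field theory on $N$, $H$ is a closed $(d+1)$-form on $M$ valued in the local operators of $T$, and*
$$T(B^d,s)=\exp\int h^*H\tag{2}$$
*whenever $s:B^d\to N$ is constant near the boundary and $h$ is a homotopy in $M$ from the constant map to $\rho s$.*

**Corollary B′.** *If $M$ is $(d-1)$-connected, smooth theories on $M$ are classified up to isomorphism by pairs consisting of an ordinary TQFT, with local algebra $A$, and an $A^\times$-valued differential character of degree $d+1$ on $M$. In particular, two-dimensional theories on a simply connected manifold are commutative Frobenius algebras $A$ together with $A^\times$-gerbes with connection.*

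A *bordism character* is a multiplicative $U(1)$-valued function $z$ on closed oriented $d$-manifolds over $M$ for which there is a closed imaginary $(d+1)$-form $H$ with
$$z(\Sigma_1)=z(\Sigma_0)\exp\int_Ww^*H\tag{3}$$
for every bordism $(W,w)$ from $\Sigma_0$ to $\Sigma_1$. For $\lambda>0$, the *Euler theory* $\lambda^\chi$ has state spaces $\mathbb C$ and sends $\Sigma:Y_0\to Y_1$ to $\lambda^{\chi(\Sigma)-\chi(Y_0)/2-\chi(Y_1)/2}$.

**Theorem C.** *Let $M$ be connected. Reflection-positive smooth theories whose state spaces are lines are invertible and are classified by their partition functions. These are exactly the functions $\lambda^\chi z$, where $z$ is a bordism character and $\lambda>0$. (The Euler factor is absent for odd $d$.)*

Now let $Q=\{Q_i\}$ be a family of submanifolds of $M$. A *background* on $(M,Q)$ consists of:

- a covering $\pi:\widetilde M\to M$ with finite, possibly empty, fibres;
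- a locally constant function $\lambda:\widetilde M\to\mathbb R_{>0}$, the dilaton;
- a hermitian bundle gerbe $\mathcal G$ with connection on $\widetilde M$;
- $\mathcal G$-twisted hermitian vector bundles $\mathcal E_i$ with connection on $\pi^{-1}Q_i$, of locally constant rank $\ge0$.

An isomorphism of backgrounds is an isomorphism of coverings preserving $\lambda$, together with a morphism in $\mathrm h_1\mathrm{TBG}$. For a theory $Z'$ on $\widetilde M$, define $\pi_*Z'$ by summing over lifts:
$$\pi_*Z'(Y,f)=\bigoplus_{\tilde f}Z'(Y,\tilde f),\qquad \pi_*Z'(\Sigma,\sigma)=\sum_{\tilde\sigma}Z'(\Sigma,\tilde\sigma).$$

**Theorem D.** *The functor $(\pi,\lambda,\mathcal G,\mathcal E)\mapsto\pi_*(\lambda^\chi\otimes\mathcal Z_{\mathcal G,\mathcal E})$ is an equivalence from backgrounds on $(M,Q)$ to the groupoid of all reflection-positive smooth two-dimensional open-closed theories on $(M,Q)$.*

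**Corollary D′.** *The Bunk–Waldorf functor is an equivalence onto the invertible reflection-positive theories that take the value $1$ on constant spheres. Every invertible reflection-positive theory is superficial.*

The conjecture as printed omits the normalisation on spheres. It is needed, because $\lambda^\chi$ with $\lambda\ne1$ is invertible, reflection-positive and superficial, and is not in the image.

All theories here are oriented, have finite-dimensional state spaces and involve no metric. In general dimension Theorem B is a reduction to homotopy field theories, which include all TQFTs.

The main new ingredient is Lemma 2: diffeomorphism invariance forces the first variation of a theory, which is a priori a distribution, to be smooth. The form $H$ is an axiomatic counterpart of the higher Berry curvature of [KS].

## 2. Conventions

We use the definitions of [BW, §4], evaluated at points. Put $I=[0,1]$, and let $B=B^d$ be the closed unit ball.

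An object $(Y,f)$ is a closed oriented $(d-1)$-manifold with a smooth map to $M$. A morphism is a diffeomorphism class of compact oriented collared bordisms $\Sigma$ with a map $\sigma:\Sigma\to M$ that *sits*, meaning that it is independent of the collar coordinate near the boundary. A smooth family is a smooth map $U\times\Sigma\to M$, with $U\cong\mathbb R^k$, that sits on a fixed collar. Families of objects are defined in the same way.

A *smooth theory* is a symmetric monoidal functor $Z$ to finite-dimensional complex vector spaces, together with a smooth vector bundle structure on $\bigsqcup_uZ(Y,f_u)$ for each family of objects. These structures must be compatible with pullbacks and tensor products, and families of bordisms must give smooth bundle maps. We often write $Z(\sigma)$ for $Z(\Sigma,\sigma)$. A *homotopy field theory* is a homotopy invariant symmetric monoidal functor, with no smooth structure.

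In the open-closed case, objects may have boundary and bordisms may have brane boundary. Both are labelled by indices $i$ and mapped to $Q_i$, and $f$ sits near $\partial Y$. Invertibility refers to the closed sector.

Bent cylinders give a perfect pairing $\mathrm{ev}:Z(\bar Y)\otimes Z(Y)\to\mathbb C$ and its copairing. Hence all morphisms of theories are invertible, and closing up a bordism $Y\to Y$ computes its trace.

A *reflection structure* is a smooth, monoidal, involutive family of antilinear maps $Z(Y)\to Z(\bar Y)$, $v\mapsto v^*$, with $Z(\bar\Sigma)v^*=(Z(\Sigma)v)^*$. It is *positive* if $\langle v,v'\rangle=\mathrm{ev}(v^*\otimes v')$ is positive definite. Since $\mathrm{ev}$ is perfect, $*$ and the metric determine each other. So a positive reflection structure amounts to smooth multiplicative hermitian metrics with $Z(\Sigma^\dagger)=Z(\Sigma)^*$, where $\Sigma^\dagger$ is the reversed bordism. Morphisms of reflection-positive theories are the unitary ones.

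**Lemma 1.** *The following hold for closed and for open-closed smooth theories.*

*(a) Let $k_t$, $t\in I$, be a smooth family of self-maps of $\Sigma$ that equal the identity near the incoming and outgoing boundary. If $k_0=\mathrm{id}$ and $k_t$ is a diffeomorphism for $t<1$, then $Z(\sigma k_1)=Z(\sigma)$.*

*(b) Every monoidal natural isomorphism $\zeta:Z\to Z'$ is smooth.*

*Proof.* Part (a) follows by continuity. For (b), contracting $U$ to a point $u_0$ gives a smooth family of cylinders $c_u$ from $f_{u_0}$ to $f_u$, with $c_{u_0}$ the identity. Near $u_0$ we have $\zeta_u=Z'(c_u)\,\zeta_{u_0}\,Z(c_u)^{-1}$. ∎

## 3. The first variation

This section uses only smoothness in families and diffeomorphism invariance, and it is valid for all $d\ge1$.

**Lemma 2.** *On the interior of $\Sigma$ there is a unique smooth $d$-form $F_\sigma$, valued in $\sigma^*T^*M\otimes\mathrm{Hom}(Z(Y_0),Z(Y_1))$, such that every homotopy satisfies*
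$$\frac d{dt}Z(\sigma_t)=\int_\Sigma F_{\sigma_t}(\dot\sigma_t).\tag{4}$$
*It is smooth in families and natural under diffeomorphisms.*

*Proof.* Choose an interior chart $W\cong\mathbb R^d$ whose closure is mapped into a chart $\mathbb R^n$ of $M$. For $v\in C_c^\infty(W,\mathbb R^n)$ put $D_\sigma(v)=\partial_tZ(\sigma+tv)|_{t=0}$. Two-parameter families show that $D_\sigma$ is linear and sends smooth curves to smooth curves. It is therefore bounded [KM, 2.11], so it is a distribution.

For a homotopy supported in $W$, write $\sigma_t=\sigma+t\dot\sigma+t^2r_t$. The family $\sigma+t\dot\sigma+t'r_t$ shows that the derivative of $Z(\sigma_t)$ at $0$ is $D_\sigma(\dot\sigma)$. A general homotopy is the diagonal of the family $x\mapsto\sigma_{\sum t_i\psi_i(x)}(x)$, where $(\psi_i)$ is a partition of unity. Its derivative is therefore a sum of such terms. It remains to prove that $D_\sigma$ is a smooth function.

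Let $c:W\to W$ be a smooth radial map with nondecreasing profile, equal to $0$ on $B$ and to the identity outside $2B$. Let $\theta_p$, $|p|<1$, be a smooth family of diffeomorphisms, supported in a fixed compact set, that agree on $B$ with translation by $p$. For $|\epsilon|<1$ put
$$k_{p,\epsilon}=\theta_p\circ\big(\epsilon\,\mathrm{id}+(1-\epsilon)c\big).$$
This map equals $x\mapsto p+\epsilon x$ on $B$, and it is a diffeomorphism for $\epsilon>0$.

Fix $w\in\mathbb R^n$ and a bump function $b$ supported in $B$ with integral $1$. The function
$$G(p,\epsilon)=D_{\sigma k_{p,\epsilon}}(bw)$$
is smooth, *including at $\epsilon=0$*. For $\epsilon>0$, diffeomorphism invariance gives
$$G(p,\epsilon)=D_\sigma\big(b((\,\cdot\,-p)/\epsilon)\,w\big).$$
Hence, for every test function $\psi$ supported in $|p|<1$,
$$\epsilon^{-d}\int G(p,\epsilon)\psi(p)\,dp\longrightarrow D_\sigma(\psi w)\qquad(\epsilon\downarrow0).$$
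Expand $G=\sum_{j\le d}\epsilon^jG_j(p)+O(\epsilon^{d+1})$. The existence of the limit forces $G_j=0$ for $j<d$, and then $D_\sigma(\psi w)=\int G_d\psi$. The function $G_d$ is smooth in $p$ and in any parameters on which $\sigma$ depends. Uniqueness is clear, and it implies naturality. ∎

Call a homotopy *degenerate* if, locally on $I\times\operatorname{int}\Sigma$, it factors smoothly through $\mathbb R^d$.

**Lemma 3.** *We have $F_\sigma(d\sigma(X))=0$ for every tangent vector $X$. Degenerate homotopies do not change $Z$.*

*Proof.* For the first claim, apply (4) to the flows of compactly supported vector fields.

Suppose that $\sigma=g\circ\phi$ near $p$, with $g:\mathbb R^d\to M$. By (4), it suffices to show that $F_\sigma(p)$ annihilates the image of $dg_{\phi(p)}$. Take coordinates centred at $p$ and a cutoff $\psi$ equal to $1$ near $p$, and put $\phi_s(x)=\phi(x)+s\psi(x)x$. For small $s\ne0$ the differential of $\phi_s$ at $p$ is invertible. So $F_{g\phi_s}(p)$ annihilates that image by the first claim. Now let $s\to0$. ∎

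In particular, $Z$ is invertible on every cylinder $I\times Y\to M$ with $Y$ closed: the cylinder followed by its reverse is degenerately homotopic to the identity.

We also need a form of the one-dimensional theorem (compare [BEP, LS]).

**Lemma 4.** *Let $E$ be a vector bundle. Let $P$ assign to each path with sitting instants a linear map between the fibres of $E$ at its ends. Suppose $P$ is multiplicative, equal to the identity on constant paths, diffeomorphism invariant and smooth in families. Then $P$ is the parallel transport of a connection.*

*Proof.* Fix a function $r:I\to I$ equal to $0$ near $0$ and to $1$ near $1$. For a smooth curve $\beta$ put $P_\beta(s,t)=P(\beta(s+(t-s)r))$. Lemmas 2 and 3 apply to $P$, and they give $P_\beta(t,t')P_\beta(s,t)=P_\beta(s,t')$ and $P(\beta r)=P(\beta)$ for sitting $\beta$.

In a local trivialisation let $\omega(\beta)=\partial_tP_\beta(0,t)|_{t=0}$. Then $\omega(\beta(\epsilon\,\cdot))=\epsilon\,\omega(\beta)$. Differentiating at $\epsilon=0$ shows that $\omega(\beta)$ is the value of a smooth 1-form on $\dot\beta(0)$. Multiplicativity gives $\partial_tP_\beta(0,t)=\omega(\dot\beta(t))P_\beta(0,t)$. ∎

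## 4. Local operators

In this section $d\ge2$, and $Z$ is any symmetric monoidal functor invariant under degenerate homotopies.

The pair of pants with constant map makes $A_x$ a commutative algebra. A path $\gamma$ from $x$ to $y$ gives a cylinder $I\times S^{d-1}\to I\to M$, and hence an isomorphism $\gamma_*:A_x\to A_y$. The two sides of $\gamma_*(ab)=\gamma_*(a)\gamma_*(b)$ come from maps of the pair of pants that factor through $\gamma$. Linear interpolation in $I$ is a degenerate homotopy between them, so $\gamma_*$ is an algebra map.

A homotopy of paths factors through a square, so it is degenerate because $d\ge2$. Thus $A$ is a local system of algebras. If $Z$ is smooth, $A$ is a smooth flat bundle.

**Insertions.** Let $p\in\operatorname{int}\Sigma$ and $a\in A_{\sigma(p)}$. Choose:

- an oriented chart $W\cong\mathbb R^d$ containing $p$;
- an oriented embedded ball $B\subset W$;
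- a map $\phi:W\setminus\operatorname{int}B\to W$ equal to $p$ near $\partial B$ and to the identity outside a compact set.

Define
$$Z(\sigma;a\text{ at }p)=Z(\Sigma\setminus\operatorname{int}B,\sigma\phi)(a\otimes-).$$
Linear interpolation between two choices of $\phi$ is a degenerate homotopy. Two choices of $B$ differ by a compactly supported diffeomorphism, by the disc theorem. Two charts contain a common smaller one. So the result does not depend on the choices.

Insertions at several distinct points are defined using disjoint charts. The same interpolation, with zero, one or two balls removed from $W$, proves three rules.

1. Inserting $1$ changes nothing.
2. A point may be moved along a path avoiding the other points, provided its operator is parallel transported.
3. Two insertions in one chart may be replaced by the insertion of their product, transported within that chart.

For the third rule, take $\phi$ constant on a large ball containing both small ones.

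For a map $\sigma:X\to M$ from a compact manifold, let $A[\sigma]$ be the commutative algebra generated by the algebras $A_{\sigma(p)}$, $p\in X$, with elements identified under transport along paths in $X$. For connected $X$ it is the quotient of $A_{\sigma(p)}$ by the ideal generated by the elements $\ell_*b-b$, where $\ell$ runs over loops in $X$. In general it is the tensor product of these quotients over the components.

Since $d\ge2$, a loop can be pushed off a point. So rules 2 and 3 show that inserting $a\cdot\ell_*b$ is the same as inserting $ab$. Insertions therefore define a linear function $a\mapsto Z(\sigma;a)$ on $A[\sigma]$. It is multiplicative under disjoint union and satisfies
$$Z(\sigma;1)=Z(\sigma),\qquad Z(\sigma';a')\circ Z(\sigma;a)=Z(\sigma'\cup\sigma;a'a).\tag{5}$$

A $\sigma^*A$-valued top form on an oriented $X$ has an integral in $A[\sigma]$, and Stokes' theorem holds. For a homotopy $h=(\sigma_t)$ we have $A[h]=A[\sigma_t]$ for all $t$. This gives (1) its meaning.

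Sections 3 and 4 involve only interior points, so they also apply to open-closed bordisms.

## 5. Proof of Theorem A

**Step 1: the first variation is a local operator.** Take a chart centred at $p\in\operatorname{int}\Sigma$. Let $r$ be a radial self-map that is the identity outside a thin shell around $\partial B$ and is the radial projection near $\partial B$. By Lemma 3,
$$Z(\sigma')=Z(\Sigma\setminus\operatorname{int}B,\sigma r)\circ Z(B,\sigma'r)$$
for every $\sigma'$ that differs from $\sigma$ only near $p$. The same factorisation holds with an insertion at $p$.

The map $a\mapsto Z(B,\sigma r;a\text{ at }p)$ is the value of a cylinder, so it is an isomorphism. Define $\Phi_\sigma(p)$ to be the preimage of $F_{(B,\sigma r)}(p)$ under it. The factorisation gives
$$F_\sigma(p)=Z(\sigma;\Phi_\sigma(p)\text{ at }p),\qquad \Phi_\sigma(p)\in T^*_{\sigma(p)}M\otimes\Lambda^dT_p^*\Sigma\otimes A_{\sigma(p)}.\tag{6}$$

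Apply (6) to the bordism $B$ and a smaller ball inside it. Since insertion on $B$ is injective, both balls give the same $\Phi_\sigma(p)$. Hence $\Phi_\sigma(p)$ is independent of the chart and depends only on the germ of $\sigma$ at $p$. It is natural under oriented diffeomorphisms and smooth in families.

**Step 2: $\Phi$ comes from a form on $M$.** This is a rescaling argument of the kind used for natural operators [KMS]. Work in charts, with $A$ trivialised by parallel sections. Then $\Phi$ is a function of germs $\phi:(\mathbb R^d,0)\to\mathbb R^n$, and
$$\Phi(\phi\circ g)=\det(g)\,\Phi(\phi)\qquad(g\in GL_d^+).$$
Taking $g=\epsilon\cdot\mathrm{id}$ gives $\Phi(\phi)=\frac1{d!}\partial_\epsilon^d\Phi(\phi(\epsilon\,\cdot))|_{\epsilon=0}$.

Write $\phi(\epsilon x)=j(\epsilon x)+\epsilon^{d+1}r(\epsilon,x)$, where $j$ is the Taylor polynomial of degree $d$. Smoothness in the family $j(\epsilon x)+\epsilon'r(\epsilon,x)$ shows that the remainder does not affect this derivative. By the chain rule, $\Phi(\phi)$ is a polynomial in the derivatives $\partial^\alpha\phi(0)$, $1\le|\alpha|\le d$, with coefficients smooth in $\phi(0)$.

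The transformation law is now polynomial in $g$, so it holds for all matrices. Diagonal matrices show that each monomial contains each of $\partial_1,\dots,\partial_d$ exactly once. Permutation matrices show that $\Phi$ equals its antisymmetrisation in these indices. A monomial containing a derivative of order at least two is fixed by a transposition, so it drops out. Therefore
$$\Phi(\phi)(w)=H_{\phi(0)}(w,\partial_1\phi,\dots,\partial_d\phi)$$
for a smooth $A$-valued tensor $H$ that is alternating in its last $d$ arguments. By Lemma 3 applied to a ball, this vanishes when $w=\partial_i\phi$. So $H$ is a $(d+1)$-form.

**Step 3: integration.** For a homotopy $h=(\sigma_t)$, equations (4) and (6) give
$$\frac d{dt}Z(\sigma_t)=Z(\sigma_t;\eta_t),\qquad \eta_t=\int_{\{t\}\times\Sigma}\iota_{\partial_t}h^*H\in A[h].\tag{7}$$
We need this formula with an insertion $a\in A[h]$. By linearity we may take $a=\prod a_i$, with $a_i\in A_{\sigma_0(p_i)}$.

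Choose concentric balls $B_i\subset B_i'$ around $p_i$, and a map $c$, supported in small charts, that collapses each $B_i'$ to $p_i$. On $\Sigma\setminus\bigcup\operatorname{int}B_i$ define $\hat\sigma_t$ as follows. Outside the $B_i'$ it is $\sigma_tc$. On the $i$-th shell it runs radially outwards along the path $s\mapsto h(st,p_i)$, with sitting instants.

Then $\hat\sigma_t$ is stationary near the boundary, and $Z(\hat\sigma_t)(\bigotimes a_i\otimes-)=Z(\sigma_t;a)$. Apply (7) to $\hat\sigma_t$. The shells contribute nothing to the integral, and $c$ has degree one. Hence
$$\frac d{dt}Z(\sigma_t;a)=Z(\sigma_t;a\eta_t).$$
It follows that $Z(\sigma_t;a\exp\int_t^1\eta_s\,ds)$ is constant in $t$, which is (1). Differentiating (1) on a ball, where insertion is injective, shows that $H$ is unique.

**Step 4: $H$ is closed.** Let $g$ map $S^{d+1}$ into a chart of $M$. Compose it with a degree-one map $I\times B\to S^{d+1}$ that is constant near the boundary. The result is a homotopy from a constant ball to itself, so (1) gives $\exp\int g^*H=1$. The kernel of $\exp:A_x\to A_x^\times$ is discrete, and $g$ contracts within the chart. So $\int g^*H=0$, and Stokes' theorem gives $dH=0$. ∎

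## 6. Proof of Theorem B

**Thin models exist.** Let $t:|K|\to M$ be the $d$-skeleton of a smooth triangulation. Let $N$ be an open regular neighbourhood of it, with deformation retraction $r:N\to|K|$. Choose a smooth partition of unity $(\mu_v)$ on $N$ subordinate to the preimages of the open vertex stars, and put $\rho=t(\sum_v\mu_vv)$.

The map $\rho$ is homotopic to $tr$, so it is $d$-connected. In barycentric coordinates $|K|$ is locally a product of an open set and a union of coordinate orthants. A simplexwise smooth map on such a set extends smoothly to the ambient space, by inclusion–exclusion over the orthants. So $\rho$ is smooth. At any point at most $d+1$ of the $\mu_v$ are nonzero, the others have zero differential, and $\sum\mu_v=1$. So $\rho$ is thin.

**Lemma 5.** *Let $Z$ be a symmetric monoidal functor invariant under thin homotopies. Suppose $Z(\sigma_u)$ is smooth for every family with constant boundary values. Then $Z$ has a unique smooth structure.*

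*Proof.* Given a family $f_u$, choose a smooth family of cylinders $c_u$ from a fixed object to $f_u$. Declare the isomorphisms $Z(c_u)$ to be a smooth trivialisation; this is forced. In these trivialisations a family $\sigma_u$ is represented by $Z(c_u'^{-1}\sigma_uc_u)$, where $c_u'^{-1}$ is the reversed cylinder. This is smooth by hypothesis. Taking $\sigma_u$ to be the identity shows independence of the choice of $c_u$. Compatibility with pullbacks and tensor products follows. ∎

By Theorem A and $\rho^*H=0$, a smooth theory gives a pair $(T,H)$ satisfying (2). Conversely, fix such a pair.

**Claim.** *If $\tau,\tau':\Sigma\to N$ agree near $\partial\Sigma$ and $h$ is a homotopy in $M$ from $\rho\tau$ to $\rho\tau'$, then*
$$T(\tau';a)=T\big(\tau;a\exp\textstyle\int h^*H\big).$$

The truth of this equation is unaffected by deforming the triple $(\tau,\tau',h)$ relative to a neighbourhood of $\partial\Sigma$. Indeed, $T(\,\cdot\,;a)$ is homotopy invariant by the construction in Step 3 of §5. The integral is unchanged because $dH=0$ and $\rho^*H=0$.

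A triple is a map from $\Sigma$ to the homotopy fibre product $N\times_M^hN$ that lies in the diagonal $N$ near $\partial\Sigma$. The first projection is a fibration with $(d-1)$-connected fibre, and the diagonal is a section of it. So the diagonal is a $(d-1)$-connected map.

Remove one ball from each component of $\Sigma$. What remains is built from a collar of $\partial\Sigma$ by handles of index at most $d-1$. We can therefore deform the triple into the diagonal outside the balls. Next deform $\tau$ to be constant on each ball. Lift this deformation by the diagonal outside the balls and by homotopy lifting inside them. By smooth approximation all these deformations can be taken smooth.

Now $T(\tau';a)$ is obtained from $T(\tau;a)$ by inserting $T(B,\tau'|_B)$ for each ball, and (2) proves the Claim.

**Construction of $Z$.** Let $\mathcal B$ be the category whose objects are the objects $(Y,g)$ over $N$, and whose morphisms are thin homotopy classes of bordisms over $M$ between the objects $(Y,\rho g)$. Every object over $M$ is homotopic to some $(Y,\rho g)$, and cylinders are invertible up to thin homotopy. So $\mathcal B$ is symmetric monoidally equivalent to the bordism category of $M$ modulo thin homotopy.

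Since $\rho$ is $d$-connected, every morphism $\sigma$ of $\mathcal B$ is the end of a homotopy $h$ starting at some $\rho\tau$, where $\tau$ has the given boundary values. Put
$$Z(\sigma)=T\big(\tau;\exp\textstyle\int h^*H\big).\tag{8}$$
This is well defined by the Claim, and it is a symmetric monoidal functor by (5). Extend it along the equivalence.

For a family $\sigma_u$ with constant boundary values, a contraction of $U$ lets us take $\tau$ fixed and $h_u$ smooth in $u$. So Lemma 5 makes $Z$ a smooth theory. By construction $\rho^*Z\cong T$, and this identifies the two flat bundles of local operators.

Let $H_Z$ be the curvature of $Z$. Compare (1) and (8) for homotopies of $B$ that start at a constant map in $\rho(N)$, and differentiate. This gives $\int_B\sigma^*\iota_v(H-H_Z)=0$ for every $\sigma$ reached in this way and every compactly supported variation $v$. These maps $\sigma$ realise all 1-jets, so $H=H_Z$. Thus the functor is essentially surjective.

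Finally, by (1) every smooth theory is given on $\mathcal B$ by (8). An isomorphism of pairs is therefore natural on $\mathcal B$. It extends uniquely along the equivalence, and it is smooth by Lemma 1(b). ∎

*Proof of Corollary B′.* Here $N$ is $(d-1)$-connected, so every object is homotopic to one mapped to a base point. By Hopf's theorem, maps from a connected bordism between such objects are classified by $\pi_dN=H_d(N)$. Each class is represented inside a ball, and classes add under gluing. Hence $T$ is a TQFT together with a homomorphism $H_d(N)\to A^\times$.

By the relative Hurewicz theorem, (2) says that this homomorphism sends $\partial c$ to $\exp\int_cH$ for all $c\in H_{d+1}(M,N)$. Every smooth $d$-cycle in $M$ is the sum of a cycle from $N$ and a boundary. So the homomorphism together with $H$ is the same as a differential character [CS] with curvature $H$. ∎

## 7. Proof of Theorem C

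The surgery argument below follows the topological case [FH, Yo]. For reconstruction from partition functions see also [BTW, MW].

Here $A=\mathbb C$. The value $s=\|1\|^2>0$ of a constant sphere is independent of the point, by Lemma 3. Using constant maps, put
$$u_k=Z(S^k\times B^{d-k}),\qquad v_k=Z(B^{k+1}\times S^{d-k-1}),\qquad z_k=Z(S^k\times S^{d-k}).$$
For $0\le k<d$ the vectors $u_k$ and $v_k$ lie in the same line. They satisfy $\langle u_k,v_k\rangle=s$, $\|u_k\|^2=z_k$ and $\|v_k\|^2=z_{k+1}$. Hence $z_kz_{k+1}=s^2$, while $z_0=z_d=s^2$.

For odd $d$ this forces $s=1$. For even $d$ we divide by the Euler theory with $\lambda=\sqrt s$, and so assume $s=1$. Then every $z_k$ equals $1$, and $u_k=v_k$.

**The partition function is a bordism character.** By Morse theory it suffices to prove (3) when $W$ is $I\times\Sigma_0$ with one handle attached. By (1) and Stokes' theorem, the truth of (3) is unaffected by a homotopy of $w$. So we may assume that $w$ is constant near the handle and independent of the $I$-coordinate. Then $w^*H=0$. Also $Z(\Sigma_1)=Z(\Sigma_0)$, because $u_k=v_k$, or because $s=1$ if the index is $0$ or $d+1$.

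The double of any bordism $\Sigma$ bounds $I\times\Sigma$ with a thin map. Hence $|Z(\Sigma)|^2=1$. So $Z$ is invertible, and $H$ is imaginary by (1).

**Uniqueness.** Suppose $Z$ and $Z'$ have the same partition function. Then $Z'\otimes Z^{-1}$ takes equal values on any two bordisms with the same source and target, as one sees by closing up one with the reverse of the other. It is therefore a symmetric monoidal functor from the oriented bordism group $\Omega_{d-1}(M)$ to hermitian lines.

Its unit vectors form an abelian extension of $\Omega_{d-1}(M)$ by $U(1)$, which splits because $U(1)$ is divisible. By Lemma 1(b), the splittings are the isomorphisms $Z\to Z'$. So
$$\mathrm{Iso}(Z,Z')\text{ is a torsor under }\mathrm{Hom}(\Omega_{d-1}(M),U(1)).\tag{9}$$

**Existence.** Given $z$, identify two bordisms $\Sigma,\Sigma'$ with the same source and target if $z(\Sigma\cup\bar\Sigma')=1$. The usual cut-and-paste bordisms are assembled from products $I\times X$, with $\dim X=d$, mapped to $M$ through $X$. They are thin, so (3) shows that this is an equivalence relation compatible with gluing and disjoint union, and that $\Sigma^\dagger$ becomes inverse to $\Sigma$.

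The quotient is a Picard groupoid, and $z$ embeds its group $\mathrm{Aut}(\emptyset)$ in $U(1)$. The symmetry of $Y\sqcup Y$ is the identity, because $S^1\times Y$ bounds $B^2\times Y$ with a thin map. Such a Picard groupoid comes from a two-term complex of abelian groups [De], so it splits as $\pi_0\times B\pi_1$.

Projecting to $B\pi_1$ and applying $z$ gives a functor to hermitian lines with partition function $z$. It sends $\Sigma^\dagger$ to the adjoint and satisfies (1). By Lemma 5 it is a reflection-positive smooth theory. ∎

## 8. Proof of Theorem D

Let $Z$ be a reflection-positive two-dimensional open-closed theory.

### 8.1 The covering

We carry out the idempotent decomposition of [DJ, Tu] over $M$. The adjoint of the product of $A_x$ is its coproduct, which is a map of $A_x$-modules. So the adjoint of a multiplication operator is again a multiplication operator, and $A_x$ is a commutative $C^*$-algebra. By flatness, the minimal idempotents form a finite covering $\pi:\widetilde M\to M$.

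The algebra $A[\sigma]$ is the algebra of functions on the set of lifts $\tilde\sigma$ of $\sigma$. Let $e_{\tilde\sigma}$ be its minimal idempotents. Inserting a minimal idempotent of $A_x$ means applying a self-adjoint projection along a constant circle. Hence $Z(\sigma;e_{\tilde\sigma})^*=Z(\sigma^\dagger;e_{\tilde\sigma})$.

By (5), the operators $Z(I\times Y,f;e_{\tilde f})$ are orthogonal projections with sum $1$, and they are smooth in families. Let $\widetilde Z(Y,\tilde f)$ be their images, and put $\widetilde Z(\tilde\sigma)=Z(\sigma;e_{\tilde\sigma})$. Under gluing, $e_{\tilde\sigma'}e_{\tilde\sigma}$ equals $e_{\tilde\sigma'\cup\tilde\sigma}$ if the lifts match, and $0$ otherwise. So $\widetilde Z$ is a reflection-positive smooth theory on $(\widetilde M,\pi^{-1}Q)$. Its local algebra is $\mathbb C$, and $Z=\pi_*\widetilde Z$.

Conversely, let $Z'$ be a theory with local algebra $\mathbb C$ on a finite covering. Then $\pi_*Z'$ has $A_x=\mathbb C^{\pi^{-1}(x)}$, and inserting $e_{\tilde\sigma}$ selects the term $Z'(\tilde\sigma)$. The two constructions are natural and mutually inverse.

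A theory on a disjoint union is a theory on each component. So it remains to treat the case where $M$ is connected and $A=\mathbb C$.

### 8.2 The closed sector

Let $\ell$ be a loop, and consider the torus mapped by $\ell\circ\mathrm{pr}_2$. Cutting it one way gives $\dim Z(S^1,\ell)$. Cutting it the other way, after creating a sitting instant by Lemma 1(a), gives the trace of the monodromy of $A=\mathbb C$. This trace is $1$. So all closed state spaces are lines.

Divide $Z$ by the unique Euler theory that makes constant spheres have value $1$. By Theorem C, the closed partition function is then a bordism character.

Oriented bordism agrees with integral homology in degrees at most $3$. So this character is a differential character, and hence the holonomy of a gerbe $\mathcal G$ with connection, unique up to isomorphism [BTW, §2 and Appendix A]. The classes of 1-isomorphisms between isomorphic gerbes form a torsor under the group $\mathrm{Hom}(H_1M,U(1))$ of flat line bundles. This group acts on the transgression lines by holonomy.

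Comparing with (9), we see that $\mathcal G\mapsto\mathcal Z_{\mathcal G}$ is an equivalence from gerbes to normalised reflection-positive closed theories with $A=\mathbb C$. Fix a unitary identification of the closed sector of $Z$ with $\mathcal Z_{\mathcal G}$.

### 8.3 Polygons

Write $Q$ also for $\bigsqcup_iQ_i$. Cover it by open sets $U_a\cong\mathbb R^{n_a}$ with trivialisations $\mathcal T_a$ of $\mathcal G|_{U_a}$. A *marked point* is a point of some $U_a$, with the index $a$ remembered. Paths have sitting instants.

As in [BW, §2.1], $\Delta(\mathcal E,\mathcal T)$ is the ordinary vector bundle obtained from a twisted bundle $\mathcal E$ and a trivialisation $\mathcal T$. For a path $\gamma$ in $M$ from $x\in U_a$ to $y\in U_b$, put
$$L(\gamma)=\mathrm{Hom}\big(\Delta(\mathcal T_a,\mathcal T)_0,\ \Delta(\mathcal T_b,\mathcal T)_1\big),$$
where $\mathcal T$ trivialises $\gamma^*\mathcal G$. This hermitian line is independent of $\mathcal T$ and smooth in families [BW, §2.2]. Composition gives
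$$L(\gamma')\otimes L(\gamma)=L(\gamma'\gamma),\qquad L(\bar\gamma)=L(\gamma)^*.$$
For a path inside $U_a$ we have $L(\gamma)=\mathbb C$. For a closed cycle of paths, the tensor product of the lines is the closed state space. A surface has a holonomy $\mathrm{hol}_\Sigma:L(\partial\Sigma)\to\mathbb C$, equal to $\exp(-\int\omega)$ in any trivialisation $\sigma^*\mathcal G\to\mathcal I_\omega$. It is multiplicative under gluing.

A *polygon* is a cycle $\Pi=(\gamma_1,\beta_1,\dots,\gamma_k,\beta_k)$ of paths joined at marked points, with $\gamma_j$ in $M$ and $\beta_j$ in $Q$. For $k=0$ it is a loop in $Q$.

Let $C_\Pi$ be the annulus mapped to $M$ through $\Pi$. One of its boundary components consists of incoming open strings $\gamma_j$ and brane arcs $\beta_j$, and the other is an outgoing closed string. The map is constant near the vertices, where we place the corners. Put
$$w_\Pi=Z(C_\Pi):\bigotimes_jZ(\gamma_j)\to L(\Pi).$$

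Let $\Sigma:Y\to\emptyset$ be any bordism. Its map sits along the string boundary and is constant near the corners. Collapse a thin collar of the brane boundary in the normal direction, tapering the collapse off inside the corner neighbourhoods where the map is constant. By Lemma 1(a) this does not change $Z(\Sigma)$. Afterwards each boundary component $\Pi$ that is not a closed string has a neighbourhood $C_\Pi$, and the rest is a closed-string bordism. Hence
$$Z(\Sigma)=\mathrm{hol}_\Sigma\circ\bigotimes_\Pi w_\Pi.\tag{10}$$

Put $R(\gamma)=Z(\gamma)\otimes L(\gamma)^*$, and regard $w_\Pi$ as a map $\bigotimes R(\gamma_j)\to\bigotimes L(\beta_j)$.

**Gluing rule.** *Suppose $\gamma$ and $\bar\gamma$ occur as string sides of two polygons, or of one. Contract them with the copairing. The result is $w$ of the polygon, or the product of the $w$'s of the two polygons, obtained by deleting these sides and joining the adjacent brane paths.*

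To see this, apply (10) to the glued annuli. That surface is assembled from pieces whose maps factor through 1-manifolds. Its holonomy is therefore the canonical cancellation of $L(\gamma)$ against $L(\bar\gamma)$.

### 8.4 The Chan–Paton spaces

We adapt the Cardy argument of [MS]; compare also [BW2]. First take all $\beta_j$ constant, with equal markings at both ends, and write $w(a_1,\dots,a_k)\in\mathbb C$.

By (10), $w$ on $R(\gamma)\otimes R(\bar\gamma)$ is the duality pairing. For two paths $\gamma,\gamma'$ from $x$ to $y$, the polygon with string sides $\gamma,\bar\gamma'$ therefore defines a map $R(\gamma)\to R(\gamma')$, which is the identity when $\gamma=\gamma'$. By the gluing rule these maps are transitive and preserve every $w_\Pi$. So we may write $R(x,y)$ for $R(\gamma)$.

Define a composition, traces and units by
$$w(ba,c)=w(a,b,c),\qquad\theta_x(a)=w(a),\qquad w(1_x,c)=\theta_x(c).$$
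The gluing rule gives $w(ba,\dots)=w(a,b,\dots)$ and $w(1_x,\dots)=w(\dots)$. So $R$ is a linear category with a cyclic nondegenerate trace, and $w(a_1,\dots,a_k)=\theta(a_k\cdots a_1)$.

Reflecting $C_\Pi$ gives $w(a_k^*,\dots,a_1^*)=\overline{w(a_1,\dots,a_k)}$. Hence $R$ is a $*$-category, and its metric is $\langle a,b\rangle=\theta(a^*b)$.

Let $(v_m)$ be an orthonormal basis of $R(x,y)$. Gluing two opposite string sides of a polygon with $k=4$ gives $\sum_m\theta_x(v_m^*bv_ma)=\theta_x(a)\theta_y(b)$. Equivalently,
$$\sum_mv_mav_m^*=\theta_x(a)\,1_y.\tag{11}$$

If every $R(x,x)$ is zero, then $R=0$, and we put $E_x=0$. Otherwise fix $x_0$ with $R(x_0,x_0)\ne0$. A nonzero two-sided ideal of this $C^*$-algebra contains an element of nonzero trace, so it contains $1$ by (11). The algebra is therefore a matrix algebra, and $\theta=\kappa\operatorname{tr}$ with $\kappa>0$. The left side of (11) is then $\kappa^{-1}\operatorname{tr}(a)1$, so $\kappa=1$.

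Choose a rank-one projection $e\in R(x_0,x_0)$ and put
$$E_y=R(x_0,y)\,e.$$
For $u,v\in E_y$ we have $u^*v=\langle u,v\rangle e$. Equation (11) with $a=e$ writes each $1_x$ as a sum of elements $uu^*$ with $u\in E_x$. Hence $R(x,y)$ is spanned by the elements $vu^*$ with $u\in E_x$ and $v\in E_y$, which act as the rank-one maps $E_x\to E_y$. So the first map in
$$E_y\otimes\overline{E_x}\to R(x,y)\to\mathrm{Hom}(E_x,E_y)$$
is surjective and the composite is bijective. Thus $R(x,y)=\mathrm{Hom}(E_x,E_y)$, with $*$ the adjoint and $\theta$ the trace.

### 8.5 The twisted connection

For a path $\beta:x\to y$ in $Q$, define $P(\beta)\in\mathrm{Hom}(E_x,E_y)\otimes L(\beta)$ by
$$w_{(\gamma,\beta)}(a)=\operatorname{tr}(P(\beta)a).$$
Gluing the polygon $(\gamma,\beta)$ onto a string side of another polygon replaces that side by the brane path $\beta$. Starting from a polygon with $2k$ string sides and constant brane paths, we obtain
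$$w_\Pi(a_1,\dots,a_k)=\operatorname{tr}\big(P(\beta_k)a_k\cdots P(\beta_1)a_1\big).\tag{12}$$
Starting from one string side gives $w_\beta=\operatorname{tr}P(\beta)$ for a loop $\beta$. Starting from three gives $P(\beta'\beta)=P(\beta')P(\beta)$. Reflection gives $P(\bar\beta)=P(\beta)^*$.

Both $P$ and $w_\beta$ are invariant under reparametrisation. By continuity they are also invariant under the limits of reparametrisations that create sitting instants. So we may subdivide paths and loops freely.

Choose a smooth family of paths $\gamma_u$ from $x_0$ to $u\in U_a$. The spaces $E_u=R(\gamma_u)e$ are the images of a smooth family of projections, so they form a smooth hermitian bundle $E_a$ over $U_a$. On paths in $U_a$ the map $P$ is smooth in families, since its matrix elements are given by the polygons $(\gamma_u,\beta,\bar\gamma_{u'},\mathrm{const})$. By Lemma 4 it is the parallel transport of a connection. This connection is unitary because $P(\bar\beta)=P(\beta)^*$.

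Constant paths that change the marking from $a$ to $b$ give unitary maps
$$E_a\to E_b\otimes\Delta(\mathcal T_b,\mathcal T_a)\qquad\text{over }U_a\cap U_b.$$
By multiplicativity of $P$, these maps satisfy the cocycle condition and commute with parallel transport. In particular they are smooth. They are the descent data of a $\mathcal G$-twisted bundle $\mathcal E$ with connection on $Q$, with $\Delta(\mathcal E,\mathcal T_a)=E_a$. By subdivision, $P$ is its parallel transport along every path.

The open state space of $\mathcal Z_{\mathcal G,\mathcal E}$ on $\gamma$ is, by [BW, §2.2],
$$\mathrm{Hom}\big(\Delta(\mathcal E,\mathcal T)_0,\Delta(\mathcal E,\mathcal T)_1\big)=\mathrm{Hom}(E_x,E_y)\otimes L(\gamma).$$
After choosing one marking for each point of $Q$, we have identified this space unitarily with $Z(\gamma)$. Equations (10) and (12) are exactly the definition of the amplitude of $\mathcal Z_{\mathcal G,\mathcal E}$ in [BW, §3.2].

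So the two theories agree on all bordisms $Y\to\emptyset$, where $Y$ is a union of standard intervals and circles. These bordisms include the duality pairings. Every object is isomorphic to such a $Y$, and every bordism is obtained from one of these by bending. By Lemma 1(b), $Z\cong\mathcal Z_{\mathcal G,\mathcal E}$ as reflection-positive smooth theories.

### 8.6 Morphisms

An isomorphism of theories preserves the value on constant spheres, and hence preserves $\lambda$. So let $\zeta:\mathcal Z_{\mathcal G,\mathcal E}\to\mathcal Z_{\mathcal G',\mathcal E'}$ be a unitary isomorphism. By §8.2, its closed part comes from a 1-isomorphism of gerbes, unique up to 2-isomorphism. We may therefore assume that $\mathcal G=\mathcal G'$ and that $\zeta$ is the identity on the closed sector.

The morphisms of $\mathrm h_1\mathrm{TBG}$ over $\mathrm{id}_{\mathcal G}$ are the unitary parallel isomorphisms $\xi:\mathcal E\to\mathcal E'$, modulo $\mathrm{Aut}(\mathrm{id}_{\mathcal G})=U(1)$. They act on open states by conjugation [BW, §5.3]. We must show that $\zeta$ comes from exactly one such class.

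Since $\zeta$ preserves every $w_\Pi$, it induces a $*$-isomorphism $R\to R'$ that fixes the objects and sends $P$ to $P'$. If $R=0$ there is nothing to prove. Otherwise $\zeta$ acts on $\mathrm{End}(E_{x_0})$ by conjugation with a unitary $\xi_{x_0}$, unique up to a phase. The formula
$$\xi_y(av)=\zeta(a)\,\xi_{x_0}(v),\qquad a\in R(x_0,y),\ v\in E_{x_0},$$
defines the unique extension to unitaries $\xi_y$ with $\zeta(a)=\xi_ya\xi_x^{-1}$ for all $a\in R(x,y)$.

Because $\zeta(P)=P'$, the family $\xi$ commutes with parallel transport and with the descent data. It is therefore a smooth isomorphism $\mathcal E\to\mathcal E'$, unique up to one overall phase. This proves Theorem D. ∎

*Proof of Corollary D′.* The degree of $\pi$ is $\dim A_x$, so an invertible theory has $\widetilde M=M$ and is isomorphic to some $\lambda^\chi\otimes\mathcal Z_{\mathcal G,\mathcal E}$. Its value on constant spheres is $\lambda^2$. The theory $\mathcal Z_{\mathcal G,\mathcal E}$ is invertible and superficial by [BW, Theorem 1], and the Euler factor does not depend on the map to $M$. ∎
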